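\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\T}{{\bf T}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\lc}{[\![}
\newcommand{\rc}{]\!]}
\DeclareMathOperator{\vspan}{span}

\begin{document}

\title{Semi-static completeness and atomic trees:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a market in which finitely many assets with continuous prices are traded dynamically, and finitely many claims are traded statically. Acciaio and Larsson showed that the semi-statically complete models of such a market are obtained by attaching dynamically complete models to the leaves of an atomic tree. We give a short proof of this theorem. Its main step is to show that if the stochastic integrals have finite codimension in $L^2$, then their orthogonal complement consists of the claims that are known when the price first moves. This follows by diagonalizing a commuting family of projections. The tree is then simply the collection of all atoms of the filtration.\\[2ex]
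\noindent{\textbf{Keywords:} Semi-static completeness; Atomic tree; Martingale representation; Stable subspace.}\\[2ex]
\noindent{\textbf{MSC2020 subject classifications:} 60G44, 91G15.}
\end{abstract}

\section{Introduction}

We consider an investor who can rebalance a position in a continuous price process $S$ at any time, and who can also buy and hold finitely many claims $\psi_1,\ldots,\psi_n$. A model is called \emph{semi-statically complete} if this investor can replicate every square-integrable payoff. The subject of this note is the structure that this property imposes on the filtration.

Strategies of this kind have been central to robust finance since the work of Hobson~\cite{Ho98}. Semi-static completeness was introduced by Acciaio and Larsson~\cite{AL17}, who showed that it singles out the extreme points among the calibrated martingale measures, thus extending the theorem of Jacod and Yor~\cite{JY77}. For two-period models with given marginals, see \cite{CM16}; for the difficulties caused by infinitely many static claims, see \cite{ALS17}.

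The main characterization theorem of Acciaio and Larsson, \cite[Theorem~4.6]{AL17}, describes all semi-statically complete models with continuous prices. At first the price stands still, while information arrives along a finite tree of atoms. Once a leaf is reached, the market is dynamically complete. The only proof we are aware of is the original one in \cite[Appendix~B]{AL17} (numbers refer to the arXiv version). It first derives a normal form for martingales that generate a finite-dimensional stable subspace, by an induction on the rank of a matrix-valued function of time. It then shows that continuous martingales are constant on atoms, using that deterministic semimartingales have finite variation. Finally, it grows the tree by a second induction, matching the atoms of the normal form with the leaves obtained so far.

We prove the same theorem, under the same hypotheses, without the normal form and without either induction. Let $\rho$ be the first time $S$ moves. Claims that are known at time $\rho$ are clearly orthogonal to all stochastic integrals with respect to $S$. Our key observation is that there are no other orthogonal claims, provided the integrals have finite codimension; see Theorem~\ref{T:codim}. Semi-static completeness therefore makes $\Fcal_\rho$ finite. The tree can now be written down at once: it consists of \emph{all} non-null atoms of the $\sigma$-algebras $\Fcal_t$. Apart from elementary properties of the stochastic integral, we only use optional stopping and the simultaneous diagonalization of commuting symmetric matrices.

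Let us indicate what is taken from earlier work. The starting point, that the unhedgeable claims form a finite-dimensional stable subspace, is from \cite{AL17}. An eigenvalue argument for finding atoms also occurs there, at the end of the proof of Proposition~B.1, once the normal form is available. Our Lemma~\ref{L:path} is a variant of their Lemma~B.5 with a different proof, and the sets $\{\QQ(A\mid\Fcal_u)>0\}$ used in Section~\ref{S:tree} come from the proof of that lemma. The easy implication of the theorem is proved essentially as they prove it. The Hilbert space treatment of stable subspaces goes back to \cite{KW67}, and its link with spectral multiplicity appears in \cite{DV74}. Our contribution is to diagonalize over all times and events at once, to identify the orthogonal complement through $\rho$, and to define the tree directly.

Section~\ref{S:setup} fixes the notation, and Section~\ref{S:codim} identifies the orthogonal complement of the stochastic integrals. The characterization theorem is stated and proved in Section~\ref{S:tree}. The Appendix deals with a choice of versions, which is needed only because the filtration is not completed. No result of \cite{AL17} is used in the proofs.

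\section{Setup and notation}\label{S:setup}

We work on a probability space $(\Omega,\Fcal,\QQ)$ with a right-continuous filtration $\FF=(\Fcal_t)_{0\le t\le T}$, where $0<T<\infty$. The filtration need not contain the nullsets, and $\Fcal_0$ need not be trivial. The price process $S=(S^1,\ldots,S^m)$ is a continuous martingale with $S_0=0$, not necessarily square-integrable. The static claims $\psi_1,\ldots,\psi_n\in L^2(\Fcal_T)$ have mean zero. These assumptions hold under every calibrated martingale measure in the sense of \cite{AL17} when $S$ is continuous, whatever the set of priors.

Relations between random variables hold almost surely. A \emph{version} of an event is an event that differs from it by a nullset. For $\Gcal\subseteq\Fcal_T$, we regard $L^2(\Gcal)$ as a subspace of $L^2(\Fcal_T)$. An event $A\in\Gcal$ is an \emph{atom} of $\Gcal$ if each $D\in\Gcal$ almost surely contains $A$ or is almost surely disjoint from it. Equivalently, each $\Gcal$-measurable random variable is almost surely constant on $A$.

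\paragraph{Stochastic integrals and semi-static completeness.}
Let $L^2(S)$ be the set of predictable $S$-integrable processes $H$ for which the vector stochastic integral $H\cdot S$ is a square-integrable martingale; see \cite[Chapter~III]{JS03}. By the It\^o isometry,
\[
\Scal(S)=\{(H\cdot S)_T\colon H\in L^2(S)\}
\]
is a closed subspace of $L^2(\Fcal_T)$. Its orthogonal complement is denoted by $\Scal(S)^\perp$.

\begin{defn}
\emph{Semi-static completeness} holds if $L^2(\Fcal_T)=\vspan\{1,\psi_1,\ldots,\psi_n\}+\Scal(S)$.
\end{defn}

\paragraph{The first move of the price.}
Define the stopping time
\[
\rho=T\wedge\inf\{t\in[0,T]\colon S_t\ne0\}.
\]
By continuity, $S$ vanishes on $\lc0,\rho\rc$, and hence so does $H\cdot S$ for each $H\in L^2(S)$. Optional stopping gives $\EE[(H\cdot S)_T\mid\Fcal_\rho]=0$, so that
\begin{equation}\label{eq:easy}
L^2(\Fcal_\rho)\subseteq\Scal(S)^\perp.
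\end{equation}
We also recall that $X\bm 1_{\{\rho\ge t\}}$ is $\Fcal_\rho$-measurable whenever $X$ is $\Fcal_t$-measurable.

\paragraph{A commuting family of projections.}
For $u\in[0,T]$ and $B\in\Fcal_u$, define
\[
P_{u,B}X=\bm 1_B\big(X-\EE[X\mid\Fcal_u]\big),\qquad X\in L^2(\Fcal_T).
\]
This is an orthogonal projection, being the product of two commuting ones. If $u\le v$ and $D\in\Fcal_v$, then $\EE[P_{v,D}X\mid\Fcal_u]=0$, and therefore $P_{u,B}P_{v,D}=P_{v,B\cap D}$. Taking adjoints, we see that all these projections commute. Moreover,
\begin{equation}\label{eq:inv}
P_{u,B}(H\cdot S)_T=\big((H\bm 1_{B\times(u,T]})\cdot S\big)_T\in\Scal(S),\qquad H\in L^2(S).
\end{equation}
Thus $P_{u,B}$ leaves $\Scal(S)$ invariant. Being self-adjoint, it also leaves $\Scal(S)^\perp$ invariant.

\section{Stochastic integrals of finite codimension}\label{S:codim}

The main result of this section is a converse to \eqref{eq:easy}. The static claims play no role in it.

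\begin{thm}\label{T:codim}
If $\Scal(S)^\perp$ is finite-dimensional, then $\Scal(S)^\perp=L^2(\Fcal_\rho)$.
\end{thm}

The proof uses one lemma, which says that the only path $S$ can follow with positive probability is the constant one. Any other such path would create an arbitrage.

\begin{lem}\label{L:path}
Let $t\in[0,T]$, and let $C$ be a non-null event such that, for each $u<t$, $S_u$ is almost surely constant on $C$. Then $\rho\ge t$ on $C$. In particular, if $A$ is a non-null atom of $\Fcal_t$, then $\rho\ge t$ on $A$, and $\bm 1_A\in L^2(\Fcal_\rho)$.
\end{lem}

\begin{proof}
Remove a nullset from $C$ so that $S_u$ is constant on $C$ for all rational $u<t$. By continuity, all paths of $S$ on $C$ then agree on $[0,t]$ with a single continuous function $f$, where $f(0)=0$. We must show that $f=0$. The stopping time $\tau=t\wedge\inf\{u\le t\colon S_u\ne f(u)\}$ equals $t$ on $C$, and continuity gives $S_{u\wedge\tau}=f(u\wedge\tau)$ for all $u$.

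Suppose $f^i(b)\ne0$ for some $i$ and some $b\le t$, say $f^i(b)>0$. Let $a$ be the last zero of $f^i$ before $b$. Then
\[
S^i_{b\wedge\tau}-S^i_{a\wedge\tau}=f^i(b\wedge\tau)\bm 1_{\{\tau>a\}}.
\]
The right-hand side is nonnegative, and strictly positive on $C$. The left-hand side has mean zero by optional stopping. This contradiction shows that $f=0$. The last assertion follows by taking $C=A$, since then $\bm 1_A=\bm 1_A\bm 1_{\{\rho\ge t\}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:codim}]
The $P_{u,B}$ act on the finite-dimensional space $\Scal(S)^\perp$ as commuting orthogonal projections. This space therefore has a basis of common eigenvectors. In view of \eqref{eq:easy}, it suffices to show that each such eigenvector $X$ lies in $L^2(\Fcal_\rho)$. We have
\[
P_{u,B}X\in\{0,X\}\qquad\text{for all $u\in[0,T]$ and $B\in\Fcal_u$.}
\]
Set $C=\{X\ne0\}$, and let $t$ be the smallest time such that $X\in L^2(\Fcal_t)$, which exists by right-continuity of $\FF$.

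Fix $u<t$. Then $P_{u,\Omega}X=X-\EE[X\mid\Fcal_u]$ is not zero, so it equals $X$. Hence $\EE[X\mid\Fcal_u]=0$, and consequently
\[
\bm 1_BX=P_{u,B}X\in\{0,X\}\qquad\text{for all $B\in\Fcal_u$.}
\]
In other words, $\QQ(B\mid C)\in\{0,1\}$ for all $B\in\Fcal_u$, so $S_u$ is almost surely constant on $C$. Lemma~\ref{L:path} now gives $\rho\ge t$ on $C$. Thus $X=X\bm 1_{\{\rho\ge t\}}\in L^2(\Fcal_\rho)$.
\end{proof}

\begin{exa}
Neither finite codimension nor continuity can be dropped. If $S$ is the first component of a planar Brownian motion that generates $\FF$, then $\rho=0$, but the terminal value of the second component lies in $\Scal(S)^\perp$. If instead $S_t=\varepsilon\bm 1_{\{t=T\}}$ for a fair random sign $\varepsilon$, and $\FF$ is generated by $S$, then $\Scal(S)^\perp$ consists of the constants, whereas $\Fcal_\rho=\sigma(\varepsilon)$.
\end{exa}

\section{Semi-static completeness and atomic trees}\label{S:tree}

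We begin by recalling the notions of \cite[Section~4]{AL17}. For $A\in\Fcal_T$, put $t(A)=\min\{t\colon A\in\Fcal_t\}$. The minimum exists by right-continuity.

\begin{defn}\label{D:tree}
A finite family $\T\subseteq\Fcal_T$ is an \emph{atomic tree} if, for all $A,A'\in\T$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{D:a} $A$ is a non-null atom of $\Fcal_{t(A)}$;
\item\label{D:b} $t(A)<t(A')$ implies that $A'\subseteq A$ or $A\cap A'=\emptyset$;
\item\label{D:c} $A'\subsetneq A$ implies that $\QQ(A\setminus A')>0$.
\end{enumerate}
We call $A'$ a \emph{child} of $A$ if $A'\subsetneq A$ and no member of $\T$ lies strictly between them. The \emph{leaves} are the minimal members of $\T$, and $\dim\T$ is their number. The tree is \emph{full} if the leaves partition $\Omega$ up to nullsets, and each $A\in\T$ is an atom of $\Fcal_{t(A')-}$ for every child $A'$ of $A$. In this case $\zeta(\T)$ denotes the time that equals $t(A)$ on each leaf $A$.
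\end{defn}

\begin{defn}
Let $A\in\Fcal_t$. The process $S$ is \emph{complete on $A\times[t,T]$} if for each $X\in L^2(\Fcal_T)$ there are $x\in\R$ and $H\in L^2(S)$, vanishing on $\lc0,t\rc$, such that $X=x+(H\cdot S)_T$ on $A$.
\end{defn}

The following is the theorem of Acciaio and Larsson. Recall that $S$ is continuous.

\begin{thm}\label{T:main}
Semi-static completeness is equivalent to the existence of a full atomic tree $\T$ with the following two properties:
\begin{enumerate}
\item\label{T:1} for every leaf $A$, the process $S$ is complete on $A\times[t(A),T]$;
\item\label{T:2} there are $\dim\T-1$ linearly independent elements among $\EE[\psi_i\mid\sigma(\T)]$, $i=1,\ldots,n$.
\end{enumerate}
For any such tree, $S$ is constant on $\lc0,\zeta(\T)\rc$, and
\begin{equation}\label{eq:dec}
L^2(\Fcal_T)=L^2(\sigma(\T))\oplus\Scal(S).
\end{equation}
\end{thm}

We first translate the two properties into Hilbert space terms. This gives sufficiency and the final assertion, and it reduces necessity to finding a full atomic tree that generates $\Fcal_\rho$.

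\begin{lem}\label{L:translate}
Let $\T$ be a full atomic tree. Then $S$ vanishes on $\lc0,\zeta(\T)\rc$, and \ref{T:1} is equivalent to \eqref{eq:dec}. If \eqref{eq:dec} holds, then \ref{T:2} is equivalent to semi-static completeness.
\end{lem}

\begin{proof}
A leaf $A$ is almost surely contained in, or disjoint from, any $A'\in\T$. This follows from \ref{D:a} if $t(A')\le t(A)$, and from \ref{D:b} and minimality of $A$ otherwise. Hence the indicators of the leaves form a basis of $L^2(\sigma(\T))$. By Lemma~\ref{L:path}, these indicators lie in $L^2(\Fcal_\rho)$, and $\zeta(\T)\le\rho$. Thus $S$ vanishes on $\lc0,\zeta(\T)\rc$, and $L^2(\sigma(\T))$ is orthogonal to $\Scal(S)$ by \eqref{eq:easy}.

Assume \ref{T:1}, and let $X\in L^2(\Fcal_T)$. On each leaf $A$ we have $X=x_A+G_A$, where $x_A\in\R$, $G_A\in\Scal(S)$ and $\EE[G_A\mid\Fcal_{t(A)}]=0$. Summing over the leaves gives
\[
X=\sum_A x_A\bm 1_A+\sum_A P_{t(A),A}\,G_A,
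\]
which proves \eqref{eq:dec} in view of \eqref{eq:inv}. Conversely, \eqref{eq:dec} gives $X=x+(H\cdot S)_T$ on a leaf $A$, for some $x\in\R$ and $H\in L^2(S)$. Since $t(A)\le\rho$ on $A$, we may replace $H$ by $H\bm 1_{(t(A),T]}$. This proves \ref{T:1}.

Under \eqref{eq:dec}, the map $\EE[\,\cdot\mid\sigma(\T)]$ is a projection onto $L^2(\sigma(\T))$ with kernel $\Scal(S)$. Semi-static completeness therefore holds if and only if $1$ and the $\EE[\psi_i\mid\sigma(\T)]$ span $L^2(\sigma(\T))$. This space has dimension $\dim\T$, and the $\psi_i$ have mean zero, so the condition is exactly \ref{T:2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Only necessity remains to be proved, so assume semi-static completeness. Then $\dim\Scal(S)^\perp\le n+1$, and Theorem~\ref{T:codim} yields
\begin{equation}\label{eq:rho}
L^2(\Fcal_T)=L^2(\Fcal_\rho)\oplus\Scal(S).
\end{equation}
In particular $L^2(\Fcal_\rho)$ is finite-dimensional, so up to nullsets $\Fcal_\rho$ is generated by a finite partition into non-null atoms.

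Let $\T$ consist of one version of each event that is a non-null atom of $\Fcal_t$ for some $t\in[0,T]$. By Lemma~\ref{L:path}, each member of $\T$ is almost surely a union of atoms of $\Fcal_\rho$, so $\T$ is finite. Any two members are almost surely nested or disjoint, because the filtration is increasing. We may thus choose the versions so that $\T$ is an atomic tree, almost sure inclusions between its members are true inclusions, and no $A\in\T$ has a version in $\Fcal_u$ with $u<t(A)$; see Lemma~\ref{L:versions}.

Next we identify the leaves. On a non-null atom $A$ of $\Fcal_\rho$, the time $\rho$ is almost surely equal to a constant $s$. Since $\Fcal_\rho$ and $\Fcal_s$ have the same trace on $\{\rho=s\}$, the event $A\cap\{\rho=s\}$ is an atom of $\Fcal_s$. So $A$ has a version in $\T$. As all members of $\T$ are unions of such atoms, the leaves are precisely the non-null atoms of $\Fcal_\rho$, and $\sigma(\T)=\Fcal_\rho$, up to nullsets.

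To see that $\T$ is full, let $A'$ be a child of $A$. Then $t(A)<t(A')$ by \ref{D:a} and \ref{D:c}. Fix $u\in[t(A),t(A'))$ and set
\[
B=\{\QQ(A'\mid\Fcal_u)>0\}.
\]
Up to nullsets, this is the smallest event in $\Fcal_u$ that contains $A'$, so $A'\subseteq B\subseteq A$. Since $A'$ is an atom of $\Fcal_{t(A')}$, each $D\in\Fcal_u$ almost surely contains $A'$ or misses it, and hence contains $B$ or misses it. Thus $B$ is an atom of $\Fcal_u$, and has a version in $\T$. This version is not $A'$, because $u<t(A')$. As $A'$ is a child of $A$, it must be $A$. We conclude that $\QQ(D\mid A)\in\{0,1\}$ for all $D\in\Fcal_u$ and all $u<t(A')$. The events $D$ with this property form a $\sigma$-algebra, so $A$ is an atom of $\Fcal_{t(A')-}$.

Hence $\T$ is a full atomic tree, for which \eqref{eq:rho} reads as \eqref{eq:dec}. Lemma~\ref{L:translate} gives \ref{T:1} and \ref{T:2}.
\end{proof}

\begin{rem}
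Comparing \eqref{eq:dec} with \eqref{eq:rho} shows that every tree as in Theorem~\ref{T:main} satisfies $\sigma(\T)=\Fcal_\rho$ up to nullsets. The tree constructed above is the largest one: up to versions, it contains every atomic tree of the model. Its maximal members are the non-null atoms of $\Fcal_0$, so it has the single root $\Omega$ when $\Fcal_0$ is trivial.
\end{rem}

\appendix

\section{Choice of versions}

Definition~\ref{D:tree} is phrased in terms of sets, and $t(A)$ may change when $A$ is modified on a nullset. The following lemma shows that this causes no difficulty.

\begin{lem}\label{L:versions}
Consider finitely many non-null events, no two almost surely equal, each of which is an atom of some $\Fcal_t$. They have versions that form an atomic tree $\T$, such that almost sure inclusions between members of $\T$ are true inclusions, and each $A\in\T$ minimizes $t(\cdot)$ among its versions.
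\end{lem}

\begin{proof}
First replace each event by a version that minimizes $t(\cdot)$. One exists by right-continuity: take $\limsup_k A_k$ along a minimizing sequence of versions $A_k$. Each of the resulting events $A$ is an atom of $\Fcal_{t(A)}$. So if $t(A)\le t(A')$, then $A'\setminus A$ or $A'\cap A$ is a nullset.

Let $N_t\in\Fcal_t$ be the union of those sets $A'\setminus A$ and $A'\cap A$, with $t(A)\le t(A')\le t$, that are null. Replace each $A$ by $A\setminus N_{t(A)}$. By minimality, this leaves $t(A)$ unchanged. Since $N_t$ increases with $t$, we now have $A'\subseteq A$ or $A'\cap A=\emptyset$ whenever $t(A)\le t(A')$. This gives \ref{D:a} and \ref{D:b}. Any two of the events are now nested or disjoint, and no two are almost surely equal, which gives \ref{D:c} and the claim about inclusions.
\end{proof}

\end{document}
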